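# Prikry–Magidor sets up to a Woodin cardinal

Claude

*Autonomous unpublished manuscript*

## §1 Introduction

Throughout, $\Omega$ is a measurable cardinal, no inner model has a Woodin cardinal, and $K$ is the core model of height $\Omega$ from Steel [St]. A *measure* is a normal measure in the sense of $K$. We call $\nu<\Omega$ **singularized** if $\nu>\omega_2$, $\nu$ is regular in $K$, and $\mathrm{cf}(\nu)<\mathrm{card}(\nu)$.

A closed cofinal set $C\subseteq\nu$ is a **Prikry–Magidor set** if for every limit point $\mu\le\nu$ of $C$ there are measures $U_c$ on $\mu$, for $c\in C\cap\mu$, with the following property. Whenever $\langle A_\alpha\mid\alpha<\mu\rangle\in K$ is a sequence of subsets of $\mu$, all sufficiently large $c\in C\cap\mu$ satisfy
$$\forall\alpha<c\ \ (c\in A_\alpha\iff A_\alpha\in U_c).$$

**Theorem 1.1.** *Every singularized $\nu$ has a Prikry–Magidor set of order type $\mathrm{cf}(\nu)$.*

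There is no hypothesis on cardinal arithmetic, on the cofinality of $\nu$, or on its Mitchell order $o^K(\nu)$. If $C$ has order type $\omega$ and the $U_c$ are all equal, the displayed condition says that $C$ is Prikry generic over $K$. We let the measures vary because they do so in diagonal Prikry forcing and in Magidor forcing. Namba forcing and the Lévy collapse show that both inequalities in the definition of "singularized" are needed.

The weak covering theorem of Mitchell, Schimmerling and Steel [MiSchSt] says that $(\kappa^+)^K$ is not singularized when $\mathrm{card}(\kappa)$ is countably closed. Mitchell and Schimmerling removed the closure hypothesis in [MiSch1]. In [MiSch2] they showed that every singularized ordinal is measurable in $K$. Theorem 1.1 strengthens these statements, and its proof uses them. For smaller core models, indiscernibles of this kind come from the covering lemmas of Dodd–Jensen [DoJe], Mitchell [Mi1, Mi2] and Gitik–Mitchell [GiMi].

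The closest earlier work is Schimmerling–Zhang [SchZh], and describing it takes two definitions. A **local measure of height** $\gamma$ is either a measure on $\gamma$ or the principal ultrafilter at $\gamma$. We write $A\in V$ to mean $A\cap\gamma\in V$ in the first case and $\gamma\in A$ in the second. A set $y$ of local measures, with heights cofinal in $\mu$, **generates** an ultrafilter $U$ on $\mathcal P(\mu)\cap K$ if each $A\in U$ belongs to all $V\in y$ of sufficiently large height. These are Mitchell's generating sequences. A Prikry sequence for $U$ is **maximal** if it contains all but finitely many points of every other one.

Schimmerling and Zhang find a maximal Prikry sequence when $\nu$ is singularized and $o^K(\nu)=1$. For higher orders they obtain the conclusion of the next theorem when $\mathrm{card}(\nu)$ is $\mathrm{cf}(\nu)$-closed, or under further bounds on cardinality and Mitchell order ([SchZh], Theorems 1.2, 1.4 and 7.1). We show that no such hypothesis is needed.

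**Theorem 1.2.** *Let $\nu$ be singularized and let $U$ be a measure on $\nu$ that has a generating set. Suppose that the successor of $U$ in the Mitchell order either does not exist or has no generating set. Then $\mathrm{cf}(\nu)=\omega$, and $U$ has a maximal Prikry sequence.*

Together with Theorem 1.1, this gives a maximal Prikry sequence whenever $o^K(\nu)$ is finite. The third theorem applies to uncountable cofinalities as well. A *$K$-club* is a club that belongs to $K$, and "almost" means modulo a bounded set.

**Theorem 1.3.** *Let $\nu$ be singularized, with $\mathrm{card}(o^K(\nu))^+<\mathrm{card}(\nu)$. Then $\nu$ has a Prikry–Magidor set $C$ such that:*

(a) *every set that is almost contained in all $K$-clubs of $\nu$ is almost contained in $C$;*

(b) *if $x\subseteq\nu$ and $\mathrm{card}(x)^+<\mathrm{card}(\nu)$, then $x-C$ is disjoint from some $K$-club of $\nu$.*

By (a), $C$ is the largest Prikry–Magidor set, up to a bounded set. When $\nu$ is a cardinal, the hypothesis is just $o^K(\nu)<\nu$.

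Two matters are left open. We do not know how far the bound in Theorem 1.3 can be relaxed. Also, the results of [SchZh] are stated for the core model of Jensen–Steel [JeSt], which needs no measurable cardinal, although the machinery is presented there with $\Omega$. We keep $\Omega$, and we do not write out the passage to [JeSt].

We collect tools in §2, prove Theorem 1.1 in §3, and prove the other two theorems in §4. Familiarity with [MiSt], [St] and [MiSchSt] is assumed.

A covering argument yields indiscernibles only for the sets in a small hull $X$. If $X$ is sufficiently closed, the indiscernibles belong to $X$, and elementarity extends their properties to all of $K$. Our main new step is to replace closure by Lemma 2.3.2: on any small set, indiscernibility for all of $K$ is decided by a single test, which can be found in $X$. The lemma adapts the construction of pseudo-Prikry sequences due to Gitik [Gi] and Džamonja–Shelah [DzSh]; see also [MaSi]. The idea of generating a measure from its preimages along an iteration is Mitchell's, and it also appears in [MiSch2] and [SchZh].

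## §2 Tools

### §2.1 The Covering Machinery

**Fact 2.1.1** ([MiSchSt], [MiSch1]). *If $\mu$ is a cardinal of $K$ and $\omega_2\le\mu<\Omega$, then $\mathrm{cf}((\mu^+)^K)\ge\mathrm{card}(\mu)$.*

**Fact 2.1.2** ([MiSch2]). *If $\mu$ is singularized, then $\mu$ is measurable in $K$. If also $\mathrm{cf}(\mu)>\omega$, then $o^K(\mu)\ge\mathrm{cf}(\mu)$.*

**Fact 2.1.3** (Steel, Schlutzenberg; see [Schl]). *The trivial completion of every measure is on the $K$-sequence. Hence the Mitchell order on the measures on $\mu$ is the order of their indices.*

Fix a singularized $\nu$, and put
$$\lambda=\mathrm{cf}(\nu),\qquad\theta=\max(\omega_1,\lambda).$$
Then $\theta^+<\nu$. Fix a regular $\Omega_0$ with $\mathrm{card}(\nu)^{++}<\Omega_0<\Omega$, and let $W$ be the soundness witness for $K|\Omega_0$ used in [SchZh].

Given $X\prec H_{\Omega^+}$ containing these objects, let $\pi:N\to X$ invert the transitive collapse. Bars denote preimages under $\pi$. Let $\mathcal T$ be the tree on $W$ in the comparison of $W$ with $\bar W$, with models $W_\xi$, extenders $E_\xi$ and embeddings $i_{\zeta,\xi}$. Let $\eta$ be least such that $W_\eta$ agrees with $\bar W$ below $\bar\nu$. We write $\mathrm{gen}(E)$ for the natural length of an extender $E$.

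The *hull generated by* a set $Z$ in a set premouse is its $\Sigma_{n+1}$ hull, where $n$ is the relevant degree. In a weasel that comes with an embedding $h$ from $W$, it is $\{h(f)(a)\mid f\in W,\ a\in Z^{<\omega}\}$.

The next fact is from [MiSch2]. We use the corrected form in [SchZh]: Theorem 2.2 with $\varepsilon=\theta^+$, §2.2 with Lemmas 2.4–2.6, and Lemma 2.10.

**Fact 2.1.4.** *Every $z\in H_{\Omega^+}$ belongs to some $X$ with the following properties.*

(a) *$\theta\subseteq X$, and $X$ is the union of an increasing $\theta$-sequence of sets of size $\theta$, each of which belongs to $X$.*

(b) *No extender of length $<\bar\Omega_0$ is used on the $\bar W$ side of the comparison.*

(c) *$\eta$ is a limit ordinal. For $\xi$ in a final segment of $[0,\eta)_T$ without drops, put $\kappa_\xi=\mathrm{crit}(i_{\xi,\eta})$. Then $B=\{\xi\mid i_{\xi,\eta}(\kappa_\xi)=\bar\nu\}$ is club in $\eta$.*

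(d) *Let $\mathcal Q=W_\eta$, except in the protomouse case. In that case $\deg(\eta)=0$, the last extender $F$ of $W_\eta$ has critical point $\kappa<\bar\nu$, $\pi$ is discontinuous at $(\kappa^+)^{W_\eta}$, and $\mathcal Q=\mathrm{ult}(\mathcal Q',F)$ for a premouse $\mathcal Q'$ generated by $\kappa$ and a finite parameter. Let $\Pi:\mathcal Q\to\mathcal S$ be the ultrapower by the extender of length $\nu$ derived from $\pi$. Then one of the following holds:*

- *$\mathcal S$ is a proper initial segment of $W$;*
- *$\mathcal Q$ is a weasel, and the natural map $j:W\to\mathcal Q\to\mathcal S$ is the ultrapower by a short extender $G\in W$ with $\mathrm{crit}(G)<\nu<j(\mathrm{crit}(G))$.*

Fix such an $X$. Three consequences of (a) will be used freely.

- Every subset of $X$ of size $<\theta$ is contained in a member of $X$ of size $<\theta$.
- If $\gamma\in X$ and $\mathrm{cf}(\gamma)>\theta$, then $\mathrm{cf}(\bar\gamma)=\theta$.
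- $\pi$ is continuous at $\bar\nu$ and at all ordinals of cofinality $<\theta$.

For $A\subseteq\bar\nu$ in $W_\eta$, put $A^*=\bigcup_{\gamma<\bar\nu}\pi(A\cap\gamma)$.

**Lemma 2.1.5.** *For each $\zeta\in B$ there is $Y_\zeta\in K$, of size $<\nu$ in $K$, which contains $A^*$ for every $A\subseteq\bar\nu$ in $\mathrm{ran}(i_{\zeta,\eta})$. In particular, every $A^*$ is in $K$.*

*Proof.* Note that $A^*=\Pi(A)\cap\nu$. We may assume that $\zeta$ is large.

We claim that $\mathrm{ran}(i_{\zeta,\eta})$ lies in the hull generated in $\mathcal Q$ by $\kappa_\zeta$ and a finite set $q$. If $\mathcal Q=W_\eta$, this holds because the extenders used along $[0,\zeta]_T$ have their generators below $\kappa_\zeta$. In the protomouse case, $(\kappa^+)^{W_\eta}$ has uncountable cofinality. So by Corollary 2.1.6 of [MiSchSt], the last extender of $W_\zeta$ is generated by $\kappa_\zeta$ and its Dodd parameter $s$. Each member of $\mathrm{ran}(i_{\zeta,\eta})$ therefore has the form $\phi(f)(a,i_{\zeta,\eta}(s))$, where $\phi:\mathcal Q'\to\mathcal Q$ is the ultrapower map and $a\in[\kappa_\zeta]^{<\omega}$. The claim follows, since $\mathcal Q'$ is generated by $\kappa$ and a finite parameter.

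Thus $\Pi(A)$ is in the hull generated in $\mathcal S$ by $\pi(\kappa_\zeta)$ and $\Pi(q)$. If $\mathcal S$ is an initial segment of $W$, this hull is in $W$ and has size $<\nu$ there.

Otherwise write $\Pi(q)=j(g)(b)$, with $b$ in the support of $G$. Then $A^*=j(f)(a,b)\cap\nu$ for some $a\in[\pi(\kappa_\zeta)]^{<\omega}$ and some $f\in W$ mapping tuples from $\mathrm{crit}(G)$ to subsets of $\mathrm{crit}(G)$. Since $G\in W$, these sets form a member of $W$ of size $<\nu$. ∎ Lemma 2.1.5

### §2.2 Ultrafilters That Belong to $K$

The first lemma adapts the Subclaim in the proof of Lemma 3.11 of [MiSchSt].

**Lemma 2.2.1.** *Let $i$ be the embedding along a non-dropping branch of a normal iteration tree on $W$. If $Y\in W$ and $t\in i(Y)$, then $\{A\in\mathcal P(Y)\cap W\mid t\in i(A)\}\in W$.*

*Proof.* We use induction along the branch, for all $Y$ and $t$ at once. At a limit stage $t$ has a preimage, and there is nothing to prove.

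At a successor stage, $i=i_E\circ i'$, where $i':W\to\mathcal M$ and $t=[b,g]_E$. The extender $E$ is close to the weasel $\mathcal M$ ([MiSt], 6.1.5), so $E_b\in\mathcal M$. Hence the image $D$ of $E_b$ under $g$ is in $\mathcal M$. For $A\subseteq Y$ in $W$, let $\hat A=\{D'\in W\mid A\in D'\subseteq\mathcal P(Y)\}$. Then
$$t\in i(A)\iff i'(A)\in D\iff D\in i'(\hat A).$$
Apply the induction hypothesis to $D$. ∎ Lemma 2.2.1

An ultrafilter $U$ on $\mathcal P(\mu)\cap K$ is *normal* if it contains all final segments of $\mu$ and every regressive function in $K$ is constant on a set in $U$. It is *amenable* if $\{\alpha\mid A_\alpha\in U\}\in K$ whenever $\langle A_\alpha\mid\alpha<\mu\rangle\in K$. Part (a) of the next lemma is essentially due to Schimmerling and Steel [SchSt].

**Lemma 2.2.2.** *Let $\mu\le\nu$, and let $U$ be an ultrafilter on $\mathcal P(\mu)\cap K$. Then $U\in K$ if either*

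(a) *every countable subset of $U$ has nonempty intersection, or*

(b) *$\mu$ is singularized and $U$ is normal and amenable.*

*Proof.* Let $k:W\to\mathcal M=\mathrm{ult}(W,U)$. Consider a countable elementary submodel of $\mathcal M$, represented by functions $f_n\in W$. By Łoś's theorem, its diagram is given by countably many sets in $U$.

In case (a), take $\gamma$ in all these sets. Then $[f_n]\mapsto f_n(\gamma)$ embeds the submodel into $W$.

In case (b), Fact 2.1.1 and amenability give a sequence $\langle A_\alpha\mid\alpha<\mu\rangle\in K$ of members of $U$ that includes all these sets. By normality, each proper initial segment of the sequence has nonempty intersection. By Fact 2.1.2, there is an ultrapower $e:W\to W'$ by a measure on $\mu$. By elementarity, there is $\gamma\in\bigcap_{\alpha<\mu}e(A_\alpha)$. Then $[f_n]\mapsto e(f_n)(\gamma)$ embeds the submodel into $W'$, which is an iterate of $W$.

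So in both cases the countable elementary submodels of $\mathcal M$ are iterable. Hence $\mathcal M$ is an iterable weasel ([St], §2), and the fixed points of $k$ are thick. Comparing $W$ with $\mathcal M$ gives iteration maps $i:W\to\mathcal N$ and $i':\mathcal M\to\mathcal N$ along non-dropping branches. The common fixed points of $i$ and $i'\circ k$ are thick. Since $W$ has the definability property below $\Omega_0$, these two maps agree on $\mathcal P(\mu)\cap W$ ([St], §§3–5). Thus
$$U=\{A\mid i'([\mathrm{id}]_U)\in i(A)\},$$
and Lemma 2.2.1 applies. ∎ Lemma 2.2.2

### §2.3 Tests

Let $\mu$ be inaccessible in $K$. A **test** on $\mu$ is a pair $(D,\vec A)\in K$, where $D$ is club in $\mu$ and $\vec A$ is a $\mu$-sequence of subsets of $\mu$. A **trial** is a triple $(\gamma,V,V')$, where $\gamma<\mu$ and each of $V$, $V'$ is a measure on $\mu$ or a local measure of height $<\mu$. The trial **passes** the test if
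$$\gamma\in D\quad\text{and}\quad\forall\alpha<\gamma\ (A_\alpha\in V\iff A_\alpha\in V').$$
For sets of trials, "almost all" and $\subseteq^*$ mean that the exceptions have $\gamma$ bounded below $\mu$. We write $\mathrm{ht}(V)$ for the height of $V$.

**Lemma 2.3.1.** *Suppose that $y$ generates the ultrafilter $U$ on $\mathcal P(\mu)\cap K$. Then $U$ is normal if and only if, for each test $(D,\vec A)$, all $V\in y$ of large height agree with $U$ on the sets $A_\alpha$ with $\alpha<\mathrm{ht}(V)$, provided for the forward direction that $U\in K$. If $U$ is a measure, the heights of members of $y$ are almost contained in every $K$-club.*

*Proof.* Suppose that $U$ is a measure. Then
$$\Delta(\vec A)=\{\gamma\mid\forall\alpha<\gamma\ (\gamma\in A_\alpha\iff A_\alpha\in U)\}$$
is in $U$. Any local measure $V$ containing $\Delta(\vec A)$ agrees with $U$ as required, and any $V$ containing $D$ has its height in $D$.

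For the other direction, let $f\in K$ be regressive and put $A_\alpha=f^{-1}\{\alpha\}$. Each $V$ of positive height contains some $A_\alpha$ with $\alpha<\mathrm{ht}(V)$. Hence $U$ contains some $A_\alpha$. ∎ Lemma 2.3.1

**Lemma 2.3.2.** *Let $\sigma$ be regular, with $\mathrm{cf}(\mu)<\sigma<\mathrm{cf}((\mu^+)^K)$. Let $w$ be a set of fewer than $\sigma$ trials. Then there is a test $\tau^*$ such that, for every test $\tau$, almost all trials in $w$ that pass $\tau^*$ also pass $\tau$.*

*Proof.* We begin by working in $K$. Let $R(\tau)$ be the set of trials that pass $\tau$, and let $\mathcal F$ be the family of sets of trials that contain some $R(\tau)$.

Given tests $(D^\beta,\vec A^\beta)$ for $\beta<\mu$, put $A_{\langle\beta,\alpha\rangle}=A^\beta_\alpha$. Let $D$ consist of the points of the diagonal intersection of the $D^\beta$ that are closed under pairing. A trial $(\gamma,V,V')$ that passes $(D,\vec A)$ passes $(D^\beta,\vec A^\beta)$ for all $\beta<\gamma$. So any $\mu$ members of $\mathcal F$ have a $\subseteq^*$-lower bound in $\mathcal F$. Removing an initial segment from $D$ shows also that $\mathcal F$ is closed under intersections of size $<\mu$.

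Enumerate the tests as $\tau_\beta$ for $\beta<\mu^+$. Define a $\subseteq^*$-decreasing sequence of sets $R_\beta\in\mathcal F$ as follows.

- $R_0$ is the set of all trials, and $R_{\beta+1}=R_\beta\cap R(\tau_\beta)$.
- If $\beta$ is a limit ordinal of cofinality $<\mu$, choose a cofinal $e_\beta\subseteq\beta$ of size $<\mu$, and let $R_\beta=\bigcap_{\alpha\in e_\beta}R_\alpha$.
- If $\beta$ has cofinality $\mu$, let $R_\beta$ be any lower bound.

Now leave $K$, and suppose that $\mathrm{cf}(\beta)=\sigma$. Since $\mathrm{cf}(\mu)\ne\sigma$, the second clause applies to $\beta$. Since $\mathrm{card}(w)<\sigma$, there is $\beta_0<\beta$ with
$$w\cap R_\beta=w\cap\bigcap_{\alpha\in e_\beta\cap\beta_0}R_\alpha .$$
The set $e_\beta\cap\beta_0$ is in $K$, and $\mu$ is regular in $K$. So $R_{\beta_0}$ is almost contained in the intersection of these $R_\alpha$. Hence $w\cap R_{\beta_0}\subseteq^*R_\beta$.

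It follows that $\langle w\cap R_\beta\mid\beta<(\mu^+)^K\rangle$ is eventually constant modulo bounded sets. Otherwise there would be $\sigma$ successive strict decreases. Their indices would have a supremum $\beta<(\mu^+)^K$ of cofinality $\sigma$, contrary to the last paragraph. Take $\beta$ past the point of constancy, and take $\tau^*$ with $R(\tau^*)\subseteq R_\beta$. ∎ Lemma 2.3.2

**Corollary 2.3.3.** *Suppose that $\mu\in X$, $\theta^+<\mu\le\nu$ and $\mathrm{cf}(\mu)<\theta$. Let $w\subseteq X$ be a set of trials on $\mu$. If each test in $X$ is passed by almost all trials in $w$, then so is every test.*

*Proof.* A failure would be witnessed by $\mathrm{cf}(\mu)$ many trials, so we may assume that $\mathrm{card}(w)<\theta$. Cover $w$ by a set of trials $w'\in X$ of size $<\theta$. By Fact 2.1.1, Lemma 2.3.2 applies to $w'$ with $\sigma=\theta$. By elementarity we may take $\tau^*\in X$. ∎ Corollary 2.3.3

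## §3 Proof of the Existence of Prikry–Magidor Sets

Put $\kappa_\eta=\bar\nu$ and $c_\xi=\pi(\kappa_\xi)$. The sequence $\langle\kappa_\xi\mid\xi\in B\cup\{\eta\}\rangle$ is increasing and continuous. After discarding an initial segment of $B$, we have $c_\xi>\theta^+$ throughout.

Call $\xi\le\eta$ **short** if it is a limit point of $B$ of cofinality $<\theta$. Thus $\eta$ is short exactly when $\lambda=\omega$. For $\xi\in B$, let $F_\xi$ be the extender applied to $W_\xi$ on the branch to $\eta$, and let $G_\xi$ be the normal measure derived from it.

By Fact 2.1.4(b), $W_\xi$ agrees with $\bar W$ below $\mathrm{lh}(E_\xi)$, and $\mathrm{lh}(E_\xi)$ is a successor cardinal of $\bar W$. If no extender of length $<\bar\Omega_0$ is used at stage $\xi$, read $\bar\Omega_0$ for $\mathrm{lh}(E_\xi)$ in the agreement statement. Successor cardinals below are computed in $\bar W$ unless we say otherwise.

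**Lemma 3.1.** *If $\xi\in B$ or $\xi$ is short, then $W_\xi$ and $\bar W$ have the same subsets of $\kappa_\xi$.*

*Proof.* For $\xi\in B$, the extender $F_\xi$ measures exactly the subsets of $\kappa_\xi$ in $\bar W$, and it is applied without a drop.

Suppose that $\xi=\eta$ and $\lambda=\omega$. Then $W_\eta$ agrees with $\bar W$ below $\bar\nu^+$. If the lemma fails, $\mathcal P(\bar\nu)\cap\bar W$ has size $\bar\nu$ in $W_\eta$. Since $\bar\nu$ is regular in $W_\eta$, there is a club $D\in W_\eta$ that is almost contained in every club of $\bar\nu$ in $\bar W$. By Lemma 2.1.5, $D^*$ is a $K$-club.

Choose successor points $\gamma_n$ of $D$, cofinal in $\bar\nu$. The $\pi(\gamma_n)$ are successor points of $D^*$, and they lie eventually in each $K$-club in $X$. Apply Corollary 2.3.3 to trials of the form $(\pi(\gamma_n),V,V)$. It shows that the $\pi(\gamma_n)$ lie eventually in every $K$-club. This fails for the club of limit points of $D^*$. ∎ Lemma 3.1

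In particular, $c_\xi$ is singularized whenever $\xi$ is short.

We next list the measures on $\kappa_\xi$, for $\xi\in B\cup\{\eta\}$. Some care is needed when the last extender of $W_\xi$ overlaps $\kappa_\xi$. If $W_\xi$ is active and its last extender $F$ has critical point $\kappa<\kappa_\xi$, let $W^+_\xi=i_F(W_\xi|\kappa)$. Otherwise let $W_\xi^+=W_\xi$. The same alternative holds for all $\xi$. By the Shift Lemma, the maps $i_{\zeta,\xi}$ extend to $\Sigma_1$-elementary maps $W^+_\zeta\to W^+_\xi$, which form a direct limit at limit points of $B$.

Let $L_\xi$ be the set of normal measures on $\kappa_\xi$ that are total over $W_\xi$ and whose trivial completions are on the $W_\xi^+$-sequence, the last extender included. Order $L_\xi$ by index. We make the usual convention that $i_{\zeta,\xi}$ sends last extender to last extender. Then $i_{\zeta,\xi}$ maps $L_\zeta$ into $L_\xi$, preserving order and immediate successors. If $\xi$ is a limit point of $B$, every member of $L_\xi$ has a preimage.

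**Lemma 3.2.**

(a) *If $\xi\in B$ or $\xi$ is short, then the normal measures on $\kappa_\xi$ in $\bar W$ form an initial segment of $L_\xi$.*

(b) *If $\xi\in B$ and $F_\xi$ is of type I, then $G_\xi$ is the least member of $L_\xi-\bar W$.*

(c) *If $\xi\in B$ and $F_\xi$ is not of type I, then $G_\xi\in\bar W$ and $o^{\bar W}(\kappa_\xi)=\kappa_\xi^{++}$.*

*Proof.* Write $\kappa=\kappa_\xi$. We claim that $W_\xi^+$ agrees with $\bar W$ below $\kappa^{++}$. This is clear if $\mathrm{lh}(E_\xi)\ge\kappa^{++}$. Otherwise $\mathrm{lh}(E_\xi)=\kappa^+$. By Lemma 3.1, $E_\xi$ is then the last extender of $W_\xi$, and its critical point is below $\kappa$. So $W_\xi^+$ is an initial segment of $W_{\xi+1}$, of height greater than $\kappa^{++}$, and $\mathrm{lh}(E_{\xi+1})\ge\kappa^{++}$. This proves the claim. Part (a) follows from it and Fact 2.1.3.

If $F_\xi$ is of type I, its length is $\kappa^{++}$. So it is $E_\xi$ in the first case above, and $E_{\xi+1}$ in the second. Either way it is on the $W^+_\xi$-sequence, with index $\kappa^{++}$. This gives (b).

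In (c), $G_\xi\in\bar W$ by the initial segment condition. Let $M_0$ and $M_1$ be the ultrapowers of $\bar W|\kappa^+$ by $G_\xi$ and $F_\xi$, and let $k:M_0\to M_1$ be the factor map. Then $\mathrm{crit}(k)\ge(\kappa^{++})^{M_0}$. The models $M_1$ and $\bar W$ agree below their common $\kappa^{++}$, so
$$k(o^{M_0}(\kappa))=o^{M_1}(\kappa)=o^{\bar W}(\kappa)>o^{M_0}(\kappa).$$
Thus $k$ moves $o^{M_0}(\kappa)$. So $M_0$ satisfies $o(\kappa)=\kappa^{++}$, and hence so do $M_1$ and $\bar W$. ∎ Lemma 3.2

For $\zeta\in B$, let $L^-_\zeta=(L_\zeta\cap\bar W)\cup\{G_\zeta\}$. By Lemma 3.2, this is an initial segment of $L_\zeta$, and it contains the immediate successor of each member of $L_\zeta\cap\bar W$.

A local measure $V$ **represents** $H\in L_\zeta^-$ if either $V=\pi(H)$, or $H=G_\zeta$ and $V$ is principal at $c_\zeta$. Every member of $L_\zeta^-$ has a representative, and representatives belong to $X$. If $V$ represents $H$ and $\zeta<\xi\in B\cup\{\eta\}$, then
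$$A\in\bar V\iff A\in i_{\zeta,\xi}(H)\qquad\text{for all }A\subseteq\kappa_\xi\text{ in }\mathrm{ran}(i_{\zeta,\xi}).\tag{1}$$
Note also that if $(D,\vec A)\in\mathrm{ran}(i_{\zeta,\xi})$ is a test on $\kappa_\xi$, then $\kappa_\zeta\in D$, and (1) applies to $A_\alpha$ for every $\alpha<\kappa_\zeta$.

A family $\langle H_\zeta\mid\zeta\in Z\rangle$, with $Z\subseteq B$, is **coherent** if $i_{\zeta,\zeta'}(H_\zeta)=H_{\zeta'}$ whenever $\zeta<\zeta'$ are in $Z$. We write $H_\xi$ for the common image at a limit point $\xi$ of $Z$.

**Lemma 3.3.** *Let $\langle H_\zeta\mid\zeta\in Z\rangle$ be coherent, with $H_\zeta\in L_\zeta^-$, and let $V_\zeta$ represent $H_\zeta$.*

(a) *If $\xi=\sup Z$ is short, then $H_\xi\in\bar W$, and $\{V_\zeta\mid\zeta\in Z\}$ generates $\pi(H_\xi)$. If also $\mathrm{card}(Z)<\theta$, then some generating set in $X$, of size $<\theta$, contains $V_\zeta$ for all large $\zeta$.*

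(b) *If $\lambda>\omega$ and $Z$ is cofinal in $\eta$ of order type $\lambda$, then $\{V_\zeta\mid\zeta\in Z\}$ generates a measure on $\nu$.*

*Proof.* (a) It is enough to treat the cofinal subsets of $Z$ of size $<\theta$, so assume that $\mathrm{card}(Z)<\theta$. Put $\mu=c_\xi$. Cover $\{V_\zeta\mid\zeta\in Z\}$ by a set $y\in X$ of fewer than $\theta$ local measures of height $<\mu$. Apply Lemma 2.3.2 to
$$w=\{(\mathrm{ht}(V),V,V')\mid V,V'\in y\},$$
obtaining a test $(D,\vec A)\in X$.

The measure $H_\xi$ is weakly amenable. So by Lemma 3.1, the set $\bar t=\{\alpha<\kappa_\xi\mid\bar A_\alpha\in H_\xi\}$ is in $\bar W$. Let $t=\pi(\bar t)$, and let
$$y'=\{V\in y\mid \mathrm{ht}(V)\in D\ \text{ and }\ \forall\alpha<\mathrm{ht}(V)\ (A_\alpha\in V\iff\alpha\in t)\}.$$
Then $y'\in X$. By (1) and the elementarity of $\pi$, we have $V_\zeta\in y'$ for all large $\zeta$.

If $V,V'\in y'$ and $\mathrm{ht}(V)\le\mathrm{ht}(V')$, then $(\mathrm{ht}(V),V,V')$ passes $(D,\vec A)$. By the choice of this test, for each $A\in\mathcal P(\mu)\cap K$, all members of $y'$ of large height agree about $A$. So $y'$ generates an ultrafilter $U$, and $U\in X$.

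By (1), $\bar U=H_\xi$. By elementarity, $U$ is normal and amenable. Lemma 2.2.2(b) now gives $U\in K$, that is, $H_\xi\in\bar W$.

(b) Every limit point $\xi<\eta$ of $Z$ is short. Let $\vec A\in K$ be a $\nu$-sequence of subsets of $\nu$. By (a) and Lemma 2.3.1, for each such $\xi$ there is $f(\xi)<\xi$ such that $V_\zeta$ agrees with $\pi(H_\xi)$ on the $A_\alpha$ with $\alpha<c_\zeta$, whenever $\zeta\in Z\cap[f(\xi),\xi)$. By Fodor's lemma, $f$ is bounded on a cofinal set. So for all large $\zeta<\zeta'$ in $Z$, the ultrafilters $V_\zeta$ and $V_{\zeta'}$ agree on the $A_\alpha$ with $\alpha<c_\zeta$. Hence the $V_\zeta$ generate an ultrafilter $U$, which is normal by Lemma 2.3.1.

By Fact 2.1.1, any countably many members of $U$ occur in one such sequence $\vec A$. Since $\lambda>\omega$, their indices lie below some $\gamma<\nu$. For large $\zeta$, the intersection of those $A_\alpha$ with $\alpha<\gamma$ that belong to $V_\zeta$ is itself in $V_\zeta$. It is therefore nonempty, and it is contained in each of the given sets. By Lemma 2.2.2(a), $U\in K$. ∎ Lemma 3.3

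**Lemma 3.4.** *Let $\xi$ be short. Then $i_{\zeta,\xi}(G_\zeta)\in\bar W$ for all large $\zeta\in B\cap\xi$. Put $U_{\zeta,\xi}=\pi(i_{\zeta,\xi}(G_\zeta))$ for these $\zeta$. If $\vec A\in K$ is a $c_\xi$-sequence of subsets of $c_\xi$, then for all large $\zeta\in B\cap\xi$,*
$$\forall\alpha<c_\zeta\ (c_\zeta\in A_\alpha\iff A_\alpha\in U_{\zeta,\xi}).$$

*Proof.* Suppose that the first assertion fails, and let $H$ be the least member of $L_\xi-\bar W$. For large $\zeta$, $H$ has a preimage $H_\zeta\in L_\zeta$. For cofinally many $\zeta$ we have $H\le i_{\zeta,\xi}(G_\zeta)$, so $H_\zeta\le G_\zeta$, and so $H_\zeta\in L^-_\zeta$. By Lemma 3.3(a), $H\in\bar W$, a contradiction.

Let $V_\zeta$ be principal at $c_\zeta$. The trials $(c_\zeta,V_\zeta,U_{\zeta,\xi})$ belong to $X$. By (1), each test in $X$ is passed by almost all of them. The second assertion follows from Corollary 2.3.3. ∎ Lemma 3.4

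**Proof of Theorem 1.1.** Let $B'\subseteq B$ be club in $\eta$ of order type $\lambda$, and put $C=\{c_\zeta\mid\zeta\in B'\}$. Every limit point of $B'$ below $\eta$ is short. So $C$ is closed, and Lemma 3.4 provides the required measures at its limit points below $\nu$. If $\lambda=\omega$, the same lemma provides them at $\nu$, and we are done.

Suppose that $\lambda>\omega$. By Lemma 3.4 and Fodor's lemma, there are $\zeta_0$ and a stationary set $S$ of limit points of $B'$ such that $U_{\zeta,\xi}$ is defined whenever $\xi\in S$ and $\zeta\in B'\cap[\zeta_0,\xi)$. Fix $\zeta\in B'-\zeta_0$. The family $\langle i_{\zeta,\xi}(G_\zeta)\mid\zeta<\xi\in S\rangle$ is coherent. By Lemma 3.3(b), the measures $U_{\zeta,\xi}$ generate a measure $U_\zeta$ on $\nu$.

Let $\vec A\in K$ be a $\nu$-sequence of subsets of $\nu$. By Lemma 2.3.1, for each $\zeta$ there is $g(\zeta)<\eta$ such that $U_\zeta$ and $U_{\zeta,\xi}$ agree on the $A_\alpha$ with $\alpha<c_\zeta$, for all $\xi\in S-g(\zeta)$. If $\xi\in S$ is closed under $g$, Lemma 3.4 gives $f(\xi)<\xi$ such that
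$$\forall\alpha<c_\zeta\ (c_\zeta\in A_\alpha\iff A_\alpha\in U_\zeta)$$
for all $\zeta\in B'\cap[f(\xi),\xi)$. By Fodor's lemma, $f$ is bounded on a cofinal set. So the displayed statement holds for all large $\zeta\in B'$. ∎ Theorem 1.1

## §4 Proof of Maximality

We keep the notation of §3. The first two lemmas locate the ordinals that can be indiscernibles when $\lambda=\omega$.

**Lemma 4.1.** *Suppose that $\lambda=\omega$. For $n<\omega$, let $\zeta_n\in B$ and $a_n\in\bar W|\bar\nu^+\cap\mathrm{ran}(i_{\zeta_n,\eta})$. Then there is a function $h\in\bar W$ with domain $\bar\nu$ such that $a_n\in h''\kappa_{\zeta_n}$ whenever $\zeta_n$ is sufficiently large.*

*Proof.* By Fact 2.1.1, $\bar\nu^+$ has cofinality $\omega_1$. So some $h\in\bar W|\bar\nu^+$ with domain $\bar\nu$ has every $a_n$ in its range. Once $h\in\mathrm{ran}(i_{\zeta_n,\eta})$, the least preimage of $a_n$ under $h$ lies in $\mathrm{ran}(i_{\zeta_n,\eta})\cap\bar\nu=\kappa_{\zeta_n}$. ∎ Lemma 4.1

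**Lemma 4.2.** *Suppose that $\lambda=\omega$, and let $x\subseteq X\cap\nu$ be countable. There is a $K$-club $D\in X$, consisting of limit cardinals of $K$, such that for each $\gamma\in x\cap D$ there is $\zeta\in B$ for which either*

(i) *$\gamma=c_\zeta$, or*

(ii) *$F_\zeta$ is not of type I and $\kappa_\zeta<\bar\gamma<\mathrm{gen}(F_\zeta)$.*

*Proof.* Given a large $\gamma\in x$, let $\zeta\in B$ be largest with $\kappa_\zeta\le\bar\gamma$. Suppose that $\bar\gamma\ge\mathrm{gen}(F_\zeta)$. Let $\zeta'$ be the successor of $\zeta$ on the branch, and let $\zeta''$ be the next member of $B$ after $\zeta$.

For $\xi\in[\zeta',\zeta'')_T$, we have $\kappa_\xi<i_{\zeta,\xi}(\kappa_\zeta)$. The latter ordinal is regular in $W_\xi$ and lies below $\rho_{\deg(\xi)}(W_\xi)$. Hence $i_{\zeta',\zeta''}$ is continuous at $i_{\zeta,\zeta'}(\kappa_\zeta)$, which it maps to $\kappa_{\zeta''}>\bar\gamma$.

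Every ordinal below $i_{\zeta,\zeta'}(\kappa_\zeta)$ has the form $i_{\zeta,\zeta'}(f)(a)$, with $a\in[\mathrm{gen}(F_\zeta)]^{<\omega}$ and $f:[\kappa_\zeta]^{|a|}\to\kappa_\zeta$ in $W_\zeta$. The later embeddings fix $a$. So $\bar\gamma\le g_\gamma(a)$ for some $a\in[\bar\gamma]^{<\omega}$ and some $g_\gamma:[\bar\nu]^{|a|}\to\bar\nu$ in $\mathrm{ran}(i_{\zeta,\eta})$.

Apply Lemma 4.1 to the functions $g_\gamma$. Let $\bar D$ be the club of sufficiently large limit cardinals of $\bar W$ below $\bar\nu$ that are closed under $(\alpha,a)\mapsto h(\alpha)(a)$. If $\bar\gamma\in\bar D$, it follows that $\bar\gamma<\mathrm{gen}(F_\zeta)$. When $F_\zeta$ is of type I, this forces $\bar\gamma=\kappa_\zeta$. ∎ Lemma 4.2

**Lemma 4.3.** *Let $Z\subseteq B$ be cofinal of order type $\lambda$. Suppose that $\langle H_\zeta\mid\zeta\in Z\rangle$ is coherent, that $H_\zeta\in L_\zeta\cap\bar W$, and that $\{\pi(H_\zeta)\mid\zeta\in Z\}$ generates the measure $U$. Then $U$ has a Mitchell successor, and this successor has a generating set.*

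*Proof.* The immediate successors $H_\zeta^+\in L^-_\zeta$ form a coherent family. Let $V_\zeta=\pi(H_\zeta^+)$ if $H^+_\zeta\in\bar W$, and let $V_\zeta$ be principal at $c_\zeta$ otherwise. In the second case, $\pi(H_\zeta)$ is the last measure on $c_\zeta$. By Lemma 3.3, the $V_\zeta$ generate a measure $U'$ on $\nu$.

For $A\subseteq\nu$ in $K$, let $A^\circ$ be the set of $\alpha<\nu$ such that there is a last measure on $\alpha$ and it contains $A\cap\alpha$. In both cases, $A\in\pi(H_\zeta)\iff A^\circ\in V_\zeta$. Hence $A\in U\iff A^\circ\in U'$. This says that $U$ is the last normal measure on $\nu$ in $\mathrm{ult}(K,U')$. So $U'$ is the successor of $U$. ∎ Lemma 4.3

**Proof of Theorem 1.2.** Let $y_0$ generate $U$. We may assume that $\mathrm{card}(y_0)=\lambda$, and we choose $X$ with $U,y_0\in X$.

**Claim 1.** $\lambda=\omega$.

*Proof.* Suppose not. Let $B'\subseteq B$ be club of order type $\lambda$. Using pairing, regard each member of the set $Y_\zeta$ from Lemma 2.1.5 as a $\nu$-sequence $\vec A$ of subsets of $\nu$. The intersection of the corresponding sets $\Delta(\vec A)$ from the proof of Lemma 2.3.1 is in $U$. So there is $\gamma_\zeta<\nu$ such that
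$$A_\alpha\in V\iff A_\alpha\in U\qquad\text{whenever }\vec A\in Y_\zeta,\ V\in y_0,\ \gamma_\zeta<\mathrm{ht}(V)\text{ and }\alpha<\mathrm{ht}(V).\tag{2}$$

For club many limit points $\xi$ of $B'$, the ordinal $c_\xi$ is a limit of heights from $y_0$, and $\gamma_\zeta<c_\xi$ for all $\zeta\in B'\cap\xi$. Fix such a $\xi$.

Let $\vec A\in X\cap K$ be a $c_\xi$-sequence of subsets of $c_\xi$. Its preimage under $\pi$ lies in $\mathrm{ran}(i_{\zeta,\xi})$ for some $\zeta\in B'\cap\xi$. So $\vec A$ is the restriction to $c_\xi$ of a member of $Y_\zeta$. By (2), there is $t\in K$ such that
$$\{\alpha<\mathrm{ht}(V)\mid A_\alpha\in V\}=t\cap\mathrm{ht}(V)$$
for all $V\in y_0$ of sufficiently large height below $c_\xi$. By elementarity, such a $t$ exists for every $\vec A\in K$.

Thus the members of $y_0$ of height $<c_\xi$ generate an amenable ultrafilter $U_\xi\in X$, which is normal by Lemma 2.3.1. By Lemma 2.2.2(b), $U_\xi$ is a measure on $c_\xi$. Its preimage $H_\xi$ is in $L_\xi\cap\bar W$, and (2) gives
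$$A\in H_\xi\iff i_{\xi,\eta}(A)^*\in U.$$

By Fodor's lemma, there are $\zeta_0$ and a stationary set $Z$ of such $\xi$ on which $H_\xi\in\mathrm{ran}(i_{\zeta_0,\xi})$. By the last display, the preimage of $H_\xi$ in $L_{\zeta_0}$ does not depend on $\xi\in Z$. So $\langle H_\xi\mid\xi\in Z\rangle$ is coherent. The $U_\xi$ generate $U$, because $y_0$ does. Now Lemma 4.3 contradicts the hypothesis on $U$. ∎ Claim 1

By Lemma 3.2(a), $\bar U\in L_\eta$. For large $\zeta\in B$, let $H_\zeta$ be its preimage in $L_\zeta$. If $H_\zeta\in\bar W$ for cofinally many $\zeta$, then Lemmas 3.3(a) and 4.3 again contradict the hypothesis on $U$. So, after discarding an initial segment of $B$,
$$H_\zeta\notin\bar W\quad\text{for all }\zeta\in B.\tag{3}$$
Let $Z=\{\zeta\in B\mid H_\zeta=G_\zeta\}$.

**Claim 2.** *If $y\in X$ is countable and generates $U$, then every $V\in y$ of large height is principal at $c_\zeta$ for some $\zeta\in Z$.*

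*Proof.* Apply Lemma 4.2 to the set of heights from $y$. By Lemma 2.3.1, each $V\in y$ of large height $\gamma$ has an associated $\zeta=\zeta(V)$ that satisfies (i) or (ii). We first show that, for all $V$ of large height,
$$H_\zeta=\{A\in\mathcal P(\kappa_\zeta)\cap W_\zeta\mid i_{\zeta,\eta}(A)\in\bar V\}.\tag{4}$$
Otherwise, for $V$ of cofinally many heights, there is a set in $\mathrm{ran}(i_{\zeta(V),\eta})$ about which $\bar V$ and $\bar U$ disagree. By Lemma 4.1, these sets occur in a single sequence in $\bar W$, eventually with index below $\kappa_{\zeta(V)}\le\mathrm{ht}(\bar V)$. The image of this sequence under $\pi$ contradicts Lemma 2.3.1.

Suppose that $\gamma=c_\zeta$. If $V$ is not principal, then (4) gives $H_\zeta=\bar V\in\bar W$, contrary to (3). So $V$ is principal, and (4) gives $\zeta\in Z$.

It remains to rule out (ii). Write $F=F_\zeta$ and $\kappa=\kappa_\zeta$. By the initial segment condition, $F{\restriction}\beta\in\bar W$ for all $\beta<\mathrm{gen}(F)$. If $V$ is not principal, then (4) computes $H_\zeta$ from $F{\restriction}\bar\gamma$ and $\bar V$. If $V$ is principal and $\bar\gamma+1<\mathrm{gen}(F)$, then (4) computes $H_\zeta$ from $F{\restriction}(\bar\gamma+1)$. Both contradict (3).

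So $\mathrm{gen}(F)=\bar\gamma+1$, $\mathrm{lh}(F)=\bar\gamma^+$ and $H_\zeta=F_{\{\bar\gamma\}}$. Let $\beta<\bar\gamma^+$. Then $\beta=i_F(f)(a,\bar\gamma)$ for some $a\in[\bar\gamma]^{<\omega}$ and some $f$ with $f(u,\alpha)<\alpha^+$ everywhere. Put
$$g(\alpha)=\sup\{f(u,\alpha)\mid u\in[\alpha]^{|a|}\}.$$
Then $g(\alpha)<\alpha^+$ and $\beta\le i_F(g)(\bar\gamma)$.

Since $H_\zeta$ is normal and weakly amenable, there is a wellorder $R\in\bar W$ of a subset of $\kappa$ such that $g(\alpha)=\mathrm{otp}(R{\restriction}\alpha)$ for $H_\zeta$-almost all $\alpha$. Hence $\beta\le\mathrm{otp}(i_F(R){\restriction}\bar\gamma)$. So the order types of the relations $i_F(R){\restriction}\bar\gamma$ are cofinal in $\bar\gamma^+$. But the set of all these relations is computed from $F{\restriction}\bar\gamma$. It therefore belongs to $\bar W$, where it has size at most $\kappa^+<\bar\gamma$. This is a contradiction. ∎ Claim 2

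Claim 2, applied to $y_0$, shows that $Z$ is cofinal in $\eta$. If the supremum $\xi$ of the first $\omega$ members of $Z$ were below $\eta$, then Lemma 3.3(a) would give $H_\xi\in\bar W$, contrary to (3). So $Z$ has order type $\omega$. By Lemma 3.3(a), $C=\{c_\zeta\mid\zeta\in Z\}$ is a Prikry sequence for $U$.

The same lemma gives a countable generating set $y'\in X$ that contains the principal ultrafilter at all but finitely many points of $C$. By Claim 2, the heights from $y'$ are almost contained in $C$. So a final segment $C'$ of $C$ belongs to $X$. By Claim 2 again, every Prikry sequence for $U$ that belongs to $X$ is almost contained in $C'$. By elementarity, $C'$ is maximal. ∎ Theorem 1.2

**Proof of Theorem 1.3.** Put $\beta=o^K(\nu)$. We shall use the following observation. If $o^K(\mu)<\mu$, then each measure $U$ on $\mu$ concentrates on the $\alpha$ such that $o^K(\alpha)$ is the order of $U$.

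First suppose that $\beta$ is countable. Then $\lambda=\omega$ by Fact 2.1.2. By Lemma 3.4 at $\eta$, we may discard an initial segment of $B$ so that $o^K(c_\zeta)<\beta$ for all $\zeta\in B$. By Lemma 3.2(c), every $F_\zeta$ is then of type I.

If $\xi<\eta$ is short, Lemma 3.4 gives $o^K(c_\zeta)<o^K(c_\xi)$ for all large $\zeta\in B\cap\xi$. It follows that $B$ is countable. Otherwise $o^K(c_\zeta)$ would be constant on a stationary subset of the first $\omega_1$ members of $B$, and a stationary set contains one of its own limit points.

So all limit points of $B$ are short, and $C=\{c_\zeta\mid\zeta\in B\}$ is a countable Prikry–Magidor set. Cover $C$ by a countable $x\in X$. Lemma 4.2 gives a $K$-club $D\in X$ with $x\cap D\subseteq C$. Since $C$ is almost contained in $D$, a final segment of $C$ belongs to $X$. Replace $C$ by this final segment. By Lemma 4.2 and elementarity,
$$\text{for every countable }x\subseteq\nu\text{ there is a }K\text{-club }D\text{ with }x\cap D\subseteq C.\tag{5}$$

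Now consider the general case. Let $\tau=\max(\aleph_0,\mathrm{card}(\beta))$. Then $\lambda\le\tau$ and $\tau^{++}\le\mathrm{card}(\nu)$. Let $g$ be generic for $\mathrm{Col}(\omega,\tau)$. Our standing hypotheses hold in $V[g]$, and $K$ is unchanged ([St]). In $V[g]$, the ordinal $\nu$ is still singularized and $\beta$ is countable. So there is $C\in V[g]$ as above.

Cover $C$ by a set $x\in V$ of size $\tau$. By (5) in $V[g]$, there is a $K$-club $D$ such that $x\cap D$ is almost equal to $C$. After discarding an initial segment, we have $C\in V$. By the observation at the start of the proof, at each limit point $\mu$ of $C$ the witnessing measure $U_c$ is, for large $c$, the measure on $\mu$ of order $o^K(c)$. So $C$ is a Prikry–Magidor set in $V$.

For (a), suppose that $d$ is almost contained in every $K$-club, but $d-C$ is cofinal in $\nu$. In $V[g]$, the set $d-C$ has a countable cofinal subset. By (5), this subset is disjoint from some $K$-club, a contradiction.

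For (b), apply Lemma 2.3.2 with $\sigma=\max(\mathrm{card}(x),\tau)^+$ to trials $(\gamma,V,V)$, one for each $\gamma\in x$. Fact 2.1.1 shows that $\sigma<\mathrm{cf}((\nu^+)^K)$. We obtain a $K$-club $D$ such that $x\cap D$ is almost contained in every $K$-club. By (a), a final segment of $D$ is disjoint from $x-C$. ∎ Theorem 1.3
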